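\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathbb M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\I}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\AdS}{\mathbf{AdS}}

\title{Horizontal heat kernels over symmetric spaces and a sharp comparison with the anti-de Sitter fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The horizontal heat kernel of the fibration $G\to G/K$ is computed in closed form for noncompact semisimple Lie groups of any rank. It follows that the heat kernel of every homogeneous vector bundle is positive definite and is bounded below in terms of the scalar heat kernel. Small time asymptotics along abnormal geodesics are also derived. We then show that the anti-de Sitter fibrations are extremal: under an upper curvature bound, the horizontal heat kernel of a Sasakian manifold, or of the spinor fibration of a four-manifold, never exceeds the maximum of the anti-de Sitter kernel.
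\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with two questions raised by the heat kernels of the anti-de Sitter fibrations
\[
\mathbf U(1)\to\AdS^{2n+1}(\C)\to\C H^n,\qquad \mathbf{SU}(2)\to\AdS^{4n+3}(\bH)\to\bH H^n .
\]
Bonnefont \cite{Bo}, Wang \cite{W}, and Baudoin, Demni and Wang \cite{BDW} wrote these kernels as integrals of the heat kernel of a real hyperbolic space against the analytically continued heat kernel of the fiber. In \cite{BDW} the presence of the hyperbolic space is called puzzling and is given a heuristic explanation. The first question is whether such formulas are an accident of rank one.

The second question concerns the use of these spaces as models. The heat kernel of a Riemannian space form bounds the heat kernels of the manifolds whose curvature it bounds \cite{DGM,CY}. One would like the anti-de Sitter kernels to do the same in sub-Riemannian geometry.

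\medskip

Sections \ref{sec-geo} and \ref{sec-kernel} answer the first question. Let $G$ be a connected semisimple Lie group with finite center and no compact factor, let $K$ be a maximal compact subgroup, and let $\fg=\fk\oplus\fp$ be the Cartan decomposition. Denote by $p_t$ the horizontal heat kernel of $K\to G\to G/K$, and by $s_t$ the heat kernel of $K$, continued holomorphically to $K_\C$. For $X\in\fp$ and $Y\in\fk$, define $\xi=\xi(X,Y)\in\fp\oplus i\fk$ by
\[
e^{\xi}=e^{iY/2}e^Xe^{iY/2}.
\]
Let $\rho$ be the half sum of the positive roots of $\fg_\C$, and put
\[
j_\fg(\xi)=\det\nolimits_{\fg_\C}\left(\frac{\sinh(\ad\xi/2)}{\ad\xi/2}\right)^{1/2},
\]
with the same definition for $j_\fk(iY)$ on $\fk_\C$.

\begin{theorem}\label{thmA}
For $t>0$, $X\in\fp$ and $k\in K$,
\[
p_t(e^Xk)=\frac{e^{-|\rho|^2t}}{(4\pi t)^{\dim\fg/2}}\int_\fk s_t(e^{-iY}k)\,\frac{j_\fk(iY)^2}{j_\fg(\xi)}\,e^{-|\xi|^2/4t}\,dY ,
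\]
and the integral converges absolutely.
\end{theorem}

No spherical function or Plancherel measure enters the formula. The part of the real hyperbolic space is played by the symmetric space of the complex group $G_\C$.

The formula reveals a positivity property. Let $\tau$ be an irreducible unitary representation of $K$ with Casimir eigenvalue $C_\tau\ge0$. Let $H^\tau_t(e^X)$ be the heat kernel of the connection Laplacian of $G\times_K V_\tau$ between the origin and $e^XK$, the two fibers being identified by parallel transport along the geodesic. Let $h_t$ be the scalar heat kernel of $G/K$.

\begin{theorem}\label{thmB}
For all $t>0$ and $X\in\fp$, the operator $H^\tau_t(e^X)$ is self-adjoint and
\[
e^{-tC_\tau}h_t(e^X)\,\Id\le H_t^\tau(e^X)\le h_t(e^X)\,\Id .
\]
The heat kernel of the Hodge Laplacian on forms of any degree is bounded below by $h_t\,\Id$. Moreover $p_t(e^Xk)\le p_t(e^X)$ for all $k\in K$.
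\end{theorem}

The bound $\|H^\tau_t\|\le h_t$ is Kato's inequality. The new part is the lower bound.

The tool behind Theorem \ref{thmA} is the duality of Flensted-Jensen \cite{FJ1,FJ2}, who obtained the formula for $h_t$, that is, the case of the trivial $K$-type. At $X=0$, the trace of our formula for $H^\tau_t$ is Bismut's formula for the orbital integral of the identity \cite{Bi}. Spectral representations of $H_t^\tau$ come from \cite{Ca}. For compact groups, Bauer, Han and Yang \cite{BHY} obtain horizontal heat kernels from Hall's inversion formula. Riemannian heat kernels on split and complex groups are considered in \cite{Mo,Sh}, and Brownian functionals on Hermitian symmetric spaces in \cite{BR}.

\medskip

Section \ref{sec-comp} turns to the second question. Let $\B$ be a complete, simply connected Riemannian manifold, and let $\M\to\B$ be one of the following principal bundles with connection.

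\begin{itemize}
\item[(a)] $\B$ is K\"ahler of complex dimension $n$, with $\sec(u,v)\le-1-3\langle Ju,v\rangle^2$ for orthonormal $u,v$. The bundle $\M$ is the Sasakian $\mathbf U(1)$-bundle whose curvature is twice the K\"ahler form. The model is $\AdS^{2n+1}(\C)$.
\item[(b)] $\B$ is K\"ahler with $\sec\le0$, and $\M$ is the Sasakian $\R$-bundle whose curvature is twice the K\"ahler form. The model is the Heisenberg group.
\item[(c)] $\B$ is an oriented four-manifold with curvature operator $\le-4$, and $\M$ is the $\mathbf{SU}(2)$-bundle of unit positive spinors, with the Levi-Civita connection. The model is $\AdS^7(\bH)$.
\end{itemize}

\begin{theorem}\label{thmC}
Let $p_t^\M$ be the horizontal heat kernel of $\M$, and let $\bar p_t(0)$ be the value on the diagonal of the horizontal heat kernel of the model. Then
\[
p^\M_t(x,y)\le\bar p_t(0),\qquad t>0,\quad x,y\in\M .
\]
If equality holds for one triple $(t,x,y)$, then $\B$ is isometric to the base of the model.
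\end{theorem}

To our knowledge this is the first comparison theorem for subelliptic heat kernels in which the bound is attained by the model. The Sasakian estimates of \cite{AL,BGKNT} go through functions of the sub-Riemannian distance alone, and the model kernels are not such functions. The sharp results of \cite{BY} concern the Laplace--Beltrami operator of the base.

We deduce Theorem \ref{thmC} from a sharp weighted estimate for each Fourier mode of the fiber (Proposition \ref{prop-comp}). On the diagonal and over the Euclidean plane, that estimate is due to Loss and Thaller \cite{LT}. From \cite{LT} and \cite{Er} we take the idea of turning magnetic flux into energy by Stokes' formula. The logarithmic Sobolev inequality used in \cite{LT} is replaced here by an integral maximum principle, in the spirit of \cite{Gr}, whose weight is built from the model kernel.

Section \ref{sec-further} lists what these methods leave open.

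\section{Geometry of the fibration $K\to G\to G/K$}\label{sec-geo}

\subsection{Laplacians and heat kernels}

Fix an invariant form $b$ on $\fg$ which is a positive multiple of the Killing form on each simple ideal. Norms and volumes are those given by $b$ on $\fp$ and by $-b$ on $\fk$. With orthonormal bases $X_i$ of $\fp$ and $Y_\alpha$ of $\fk$, seen as left invariant vector fields, set
\[
L=\sum X_i^2,\qquad \Delta_K=\sum Y_\alpha^2,\qquad \square=L-\Delta_K .
\]
Then $L$ is the horizontal Laplacian, and the Casimir operator $\square$ is the Laplace--Beltrami operator of the pseudo-Riemannian metric $b(g^{-1}dg,g^{-1}dg)$. Every $g\in G$ is uniquely $e^Xk$, and we use the Haar measure $dg=dx\,dk$, where
\[
dx=\det\nolimits_\fp\left(\frac{\sinh\ad X}{\ad X}\right)dX
\]
is the volume of $G/K$.

Since $[\fp,\fp]=\fk$, the operator $L$ is hypoelliptic and $e^{tL}\phi(g)=\int_G\phi(gh)p_t(h)\,dh$ with $p_t$ smooth. One has $p_t(g)=p_t(g^{-1})=p_t(kgk^{-1})$. A left invariant diffusion does not explode, so bounded solutions of the heat equation are determined by their initial values.

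For an irreducible unitary representation $\tau$ of $K$, put $\sum d\tau(Y_\alpha)^2=-C_\tau\Id$ and
\begin{equation}\label{defH}
H_t^\tau(g)=\int_Kp_t(gk^{-1})\tau(k)\,dk .
\end{equation}
Sections of $G\times_KV_\tau$ are the functions with $u(gk)=\tau(k)^{-1}u(g)$, and $L$ acts on them as the connection Laplacian. We have $e^{tL}u(e)=\int H_t^\tau(e^X)u(e^X)\,dx$, and the curve $s\mapsto e^{sX}$ is horizontal. Thus \eqref{defH} is the kernel of Theorem \ref{thmB}.

\subsection{The dual space}

Let $G_\C$ be the adjoint group of $\fg_\C$. Let $g\mapsto g^*$ be the antiholomorphic anti-involution whose differential is the identity on $\fp\oplus i\fk$. The set
\[
P=\exp(\fp\oplus i\fk)\subset G_\C ,
\]
with the metric $b(y^{-1}dy,y^{-1}dy)$, is a Riemannian symmetric space of noncompact type. The group $G_\C$ acts isometrically by $y\mapsto gyg^*$, and $d(e,e^\xi)=|\xi|$. In exponential coordinates the volume is $dy=j_\fg(\xi)^2d\xi$. By Gangolli's formula \cite{Ga}, the heat kernel of $\Delta_P$ issued from $e$ is
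\begin{equation}\label{gangolli}
q_t(e^\xi)=\frac{e^{-|\rho|^2t}}{(4\pi t)^{\dim\fg/2}}\,\frac{e^{-|\xi|^2/4t}}{j_\fg(\xi)} .
\end{equation}

The complexification $K_\C=K\exp(i\fk)$ acts on $P$ through the adjoint representation, with $(ke^{iY})^*=e^{iY}k^{-1}$. Each $\tau$ extends holomorphically to $K_\C$. We write $dm(Y)=j_\fk(iY)^2dY$ for the Riemannian volume of the orbit $\exp(i\fk)\simeq K_\C/K$.

\subsection{Normal coordinates}

The two real forms $G$ and $P$ of $G_\C$ meet along $\exp\fp$. Both are described by the map
\begin{equation}\label{chart}
y(Z,X)=e^{Z/2}e^Xe^{Z/2},\qquad Z\in\fk_\C,\quad X\in\fp ,
\end{equation}
with $Z\in\fk$ for $G$ and $Z\in i\fk$ for $P$. At $Z=0$ its differential is given by
\begin{equation}\label{diff}
e^{-X/2}\,dy\,e^{-X/2}=\cosh(\ad X/2)\,dZ+\frac{\sinh(\ad X/2)}{\ad X/2}\,dX .
\end{equation}
The first term lies in $\fk_\C$, the second in $\fp$, and both operators are invertible.

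\begin{lemma}\label{lem-coord}
The map $(Y,X)\mapsto y(iY,X)$ is a diffeomorphism from $\fk\times\fp$ onto $P$. In these coordinates $dy=dm(Y)\,dx$, and
\[
|\xi(X,Y)|^2\ge|X|^2+|Y|^2 .
\]
\end{lemma}

\begin{proof}
This map is the normal exponential map of the complete totally geodesic submanifold $\exp(i\fk)$ of the Cartan--Hadamard manifold $P$, so it is a diffeomorphism. The triangle with vertices $e$, $e^{iY}$, $y(iY,X)$ has a right angle at $e^{iY}$ and legs $|Y|$, $|X|$. This gives the inequality.

By $K_\C$-invariance, $dy$ is the product of $dm(Y)$ and a density in $X$, which can be read from \eqref{diff}. It equals
\[
\det\nolimits_\fk\cosh(\ad X/2)\ \det\nolimits_\fp\frac{\sinh(\ad X/2)}{\ad X/2}.
\]
The operator $(\ad X)^2$ has the same nonzero eigenvalues on $\fk$ and on $\fp$. By the duplication formula, this product is therefore the density of $dx$.
\end{proof}

\section{The subelliptic heat kernel on a semisimple group}\label{sec-kernel}

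\subsection{Wick rotation}

We say that $\Phi:P\to\mathrm{End}(V_\tau)$ is equivariant if $\Phi(kyk^*)=\tau(k)\Phi(y)\tau(k^*)$ for $k\in K_\C$. We then define a function on $G$ by $\Phi^\flat(e^Xk)=\Phi(e^X)\tau(k)$. It satisfies $\Phi^\flat(k_1gk_2)=\tau(k_1)\Phi^\flat(g)\tau(k_2)$ for $k_1,k_2\in K$. The next lemma is the instance of Flensted-Jensen's duality that we need.

\begin{lemma}\label{lem-wick}
If $\Phi$ is smooth and equivariant, then $\square\,\Phi^\flat=(\Delta_P\Phi)^\flat$.
\end{lemma}

\begin{proof}
By equivariance it suffices to compare the two sides at a point $e^X$. Pull back $b(y^{-1}dy,y^{-1}dy)$ by \eqref{chart}. Its coefficients are holomorphic in $Z$, and by \eqref{diff} they form an invertible matrix near $Z=0$. The coordinate formula for the Laplace--Beltrami operator therefore defines an operator $D$ on functions which are holomorphic in $Z$ and smooth in $X$. That formula is invariant under complex linear changes of the variable $Z$. Hence $D$ restricts to $\square$ for $Z\in\fk$ and to $\Delta_P$ for $Z\in i\fk$.

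Now apply $D$ to $\tau(e^{Z/2})\Phi(e^X)\tau(e^{Z/2})$. This function restricts to $\Phi^\flat$ for $Z\in\fk$ and to $\Phi$ for $Z\in i\fk$. Evaluation at $Z=0$ gives the claim.
\end{proof}

\subsection{Integral representation}

\begin{theorem}\label{thm-bundle}
For $t>0$ and $X\in\fp$,
\begin{equation}\label{bundle}
H_t^\tau(e^X)=e^{-tC_\tau}\int_\fk q_t\big(e^{iY/2}e^Xe^{iY/2}\big)\,\tau(e^{-iY})\,dm(Y).
\end{equation}
\end{theorem}

\begin{proof}
Write the elements of $K_\C$ as $k=k_0e^{iY/2}$ with $k_0\in K$. Normalize the Haar measure to be $dk_0\,dm(Y)/\mathrm{vol}(K)$, and set
\[
\Phi_t(y)=\int_{K_\C}q_t(kyk^*)\,\tau(k)^{-1}\tau(k^*)^{-1}\,dk .
\]
We have $d(e,kyk^*)\ge|Y|-d(e,y)$, while $\tau$ and the density of $dm$ grow at most exponentially. By \eqref{gangolli} the integral converges locally uniformly in $(t,y)$. Since $K_\C$ acts by isometries, $\Phi_t$ is a distributional, hence smooth, solution of $\partial_t\Phi=\Delta_P\Phi$. It is equivariant because $K_\C$ is unimodular. Moreover $k^*k=e^{iY}$ and $q_t$ is $K$-invariant, so $\Phi_t(e^X)$ is the integral in \eqref{bundle}.

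Put $F_t=e^{-tC_\tau}\Phi_t^\flat$. Since $\Delta_KF_t=-C_\tau F_t$, Lemma \ref{lem-wick} gives $\partial_tF_t=LF_t$. For a bounded continuous function $\psi$ on $G$, Lemma \ref{lem-coord} gives
\begin{equation}\label{init}
\int_G\psi F_t\,dg=e^{-tC_\tau}\int_Pq_t(y)\,\tau(e^{-iY})\Big(\int_K\psi(e^Xk)\tau(k)\,dk\Big)dy ,
\end{equation}
where $y=y(iY,X)$. By \eqref{gangolli}, the probability measures $q_t\,dy$ have all their exponential moments bounded for $t\le T$, and they tend to $\delta_e$ as $t\to0$. Also $\|\tau(e^{-iY})\|\le e^{c|Y|}\le e^{c\,d(e,y)}$. Hence $F_t$ is bounded in $L^1(G)$ for $t\le T$, and \eqref{init} tends to $\int_K\psi(k)\tau(k)\,dk$.

Let $\phi\in C_c^\infty(G)$ and
\[
u_t(g)=\int_G\phi(h)F_t(h^{-1}g)\,dh=\int_G\phi(gh^{-1})F_t(h)\,dh .
\]
This function is bounded for $t\le T$ and solves $\partial_tu=Lu$. As $t\to0$ it tends to $u_0(g)=\int_K\phi(gk^{-1})\tau(k)\,dk$, uniformly because $\phi$ is uniformly continuous. Therefore $u_t=e^{tL}u_0$. By the symmetries of $p_t$,
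\[
e^{tL}u_0(g)=\int_G\phi(gh^{-1})H_t^\tau(h)\,dh .
\]
Since $\phi$ is arbitrary, $F_t=H_t^\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The function $k\mapsto p_t(e^Xk)$ is smooth, so its Peter--Weyl series
\[
p_t(e^Xk)=\frac1{\mathrm{vol}(K)}\sum_\tau\dim\tau\ \mathrm{tr}\big(H_t^\tau(e^X)\tau(k)\big)
\]
converges absolutely. Insert \eqref{bundle}. The matrix $\tau(e^{-iY})$ is positive, so $|\mathrm{tr}\,\tau(e^{-iY}k)|\le\mathrm{tr}\,\tau(e^{-iY})$. The sum of the integrals of the absolute values is thus at most $p_t(e^X)$, and we may sum under the integral. It remains to use \eqref{gangolli} and
\[
s_t=\frac1{\mathrm{vol}(K)}\sum_\tau\dim\tau\ e^{-tC_\tau}\,\mathrm{tr}\,\tau .\qedhere
\]
\end{proof}

The kernel $s_t$ is itself a classical theta series; see \cite{Ha}. Two extensions are immediate. First, $L$ commutes with $\Delta_K$, so replacing $s_t$ by $s_{(1+\varepsilon)t}$ gives the heat kernel of the Riemannian Laplacian $L+\varepsilon\Delta_K$. Second, averaging in $k$ over a closed subgroup $K_0\subset K$ gives the horizontal heat kernel of $G/K_0\to G/K$. This covers the anti-de Sitter, twistor and hyperbolic Stiefel fibrations, and their analogues over all Hermitian and quaternion-K\"ahler symmetric spaces of noncompact type.

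\subsection{Positivity}

\begin{proof}[Proof of Theorem \ref{thmB}]
Complex conjugation with respect to $\fg$ is an isometry of $P$ which fixes $e$ and sends $y(iY,X)$ to $y(-iY,X)$. The positive measure
\[
\mu_{t,X}(dY)=q_t\big(y(iY,X)\big)\,dm(Y)
\]
is therefore even. Its mass is $h_t(e^X)$, by \eqref{bundle} for the trivial representation. Thus
\begin{equation}\label{cosh}
e^{tC_\tau}H_t^\tau(e^X)=\int_\fk\cosh\big(i\,d\tau(Y)\big)\,\mu_{t,X}(dY)\ \ge\ h_t(e^X)\,\Id ,
\end{equation}
because $i\,d\tau(Y)$ is self-adjoint. The upper bound follows from \eqref{defH} and $p_t\ge0$.

By Kuga's lemma \cite[Chapter II]{BW}, the Hodge Laplacian is $-\square$. Its heat kernel on the $\tau$-component of $\Lambda\fp_\C^*$ is then the left side of \eqref{cosh}. Finally, the Fourier coefficients of $k\mapsto p_t(e^Xk)$ are positive matrices, so this function is maximal at $k=e$.
\end{proof}

In particular $H^\tau_t=h_t\,(\Id+O(t))$ uniformly on the whole of $G/K$. For $t\le1$, the sharp two-sided estimates of $h_t$ in \cite{AJ,AO} therefore hold for every eigenvalue of $H_t^\tau$.

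\subsection{Relation to the anti-de Sitter formulas}

For $G=\mathbf{SL}(2,\R)$ and $b(X,X)=\frac12\mathrm{tr}X^2$, the space $P$ is the three-dimensional hyperbolic space and $\cosh|\xi|=\cosh|X|\cosh|Y|$. Theorem \ref{thmA} is then the formula of \cite{Bo}.

In the formula of \cite{BDW}, a complex quadric takes the place of $G_\C$. For $\omega\in\mathbb S^{4n-1}$, the point $(\omega\sinh r,\ e^Z\cosh r)$ of this quadric lies on $\AdS^{4n+3}(\bH)$ when $Z\in\mathfrak{su}(2)$. It lies on the real hyperbolic space of dimension $4n+3$ when $Z\in i\,\mathfrak{su}(2)$. These two spaces are thus related exactly as $G$ and $P$ are in \eqref{chart}.

\subsection{Small time asymptotics}

Let $\fk_X$ be the centralizer of $X\in\fp$ in $\fk$. The geodesic $s\mapsto e^{sX}$ is abnormal as soon as $\fk_X\neq0$, which happens for every $X$ unless $G$ is split. Put
\[
\psi(X,Y)=|\xi(X,Y)|^2-|X|^2-|Y|^2\ge0 ,
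\]
and write $Y=Y_0+Y^\perp$ according to $\fk=\fk_X\oplus\fk_X^\perp$.

\begin{proposition}
For every $X\in\fp$, as $t\to0$,
\[
p_t(e^X)\sim c(X)\,(4\pi t)^{-(\dim\fg+\dim\fk_X)/2}\,e^{-|X|^2/4t},
\]
where
\[
c(X)=\int_{\fk_X}\frac{j_\fk(iY_0)}{j_\fg(X+iY_0)}\det\Big(\tfrac12\partial^2_{Y^\perp}\psi(X,Y_0)\Big)^{-1/2}dY_0\in(0,\infty).
\]
\end{proposition}

\begin{proof}
Constants in this proof may depend on $X$. By \cite{Ha}, uniformly in $Y\in\fk$,
\[
s_t(e^{-iY})=(1+o(1))\,(4\pi t)^{-\dim\fk/2}\,j_\fk(iY)^{-1}e^{|Y|^2/4t}.
\]
Theorem \ref{thmA} therefore gives
\begin{equation}\label{laplace}
p_t(e^X)\sim\frac{e^{-|X|^2/4t}}{(4\pi t)^{(\dim\fg+\dim\fk)/2}}\int_\fk\frac{j_\fk(iY)}{j_\fg(\xi)}\,e^{-\psi(X,Y)/4t}\,dY .
\end{equation}
By the min-max principle, the ordered eigenvalues of $\ad\xi$ and of $\ad(iY)$ differ by at most $\|\ad X\|$. So $j_\fg(\xi)\ge c\,j_\fg(iY)$. Since $\fk$ acts faithfully on $\fp$, the amplitude in \eqref{laplace} is at most $Ce^{-c|Y|}$.

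The smooth nonnegative function $(\epsilon,Y)\mapsto\psi(\epsilon X,Y)$ vanishes for $\epsilon=0$ and for $Y\in\fk_X$. By Taylor's formula it equals $\epsilon^2Q_{\epsilon,Y}(Y^\perp)$, where $Q$ is a continuous family of quadratic forms. Now $|\xi(X,Y)|=d(e^{-iY},e^X)$, and the expansion of the squared distance in normal coordinates gives $Q_{0,0}=\frac1{12}|[X,\cdot\,]|^2$. This form is positive definite on $\fk_X^\perp$.

By convexity of the distance in $P$, we have $\psi(X,Y)\ge\epsilon^{-2}\psi(\epsilon X,\epsilon Y)$ for $0<\epsilon\le1$. Taking $\epsilon=\epsilon_0/(1+|Y|)$ with $\epsilon_0$ small, we get
\[
\psi(X,Y)\ge c\,|Y^\perp|^2(1+|Y|)^{-2}.
\]
After the substitution $Y^\perp=\sqrt t\,V$, the integrand of \eqref{laplace} is dominated by $C\exp(-c|Y_0|-c|V|^{2/3})$. Dominated convergence and a Gaussian integration in $V$ finish the proof.
\end{proof}

\section{Comparison with the anti-de Sitter heat kernels}\label{sec-comp}

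\subsection{Fourier modes and curvature}

Let $\M\to\B$ be as in (a), (b) or (c). In this section $K$ denotes the fiber, $d\in\{1,3\}$ is its dimension, $\delta=d-1$, and $N=\dim\B$. The measure on $\M$ is the product of the volume of $\B$ and the Haar measure of $K$, normalized as in the model. Fix $o\in\B$ and put $r=d(o,\cdot)$ and $\nu=\nabla r$.

On the model, the radial part of the horizontal Laplacian is $\partial_r^2+m\,\partial_r+a^2\Delta_K$; see \cite{W,BDW}. Here
\[
a=\tanh r,\qquad m=(N-1)\coth r+d\tanh r
\]
in cases (a) and (c), while $a=r$ and $m=(N-1)/r$ in case (b). In all cases
\begin{equation}\label{am}
a'+ma=N+\delta a^2 .
\end{equation}
Along each geodesic from $o$, read in a parallel frame, the Jacobi operator of $\B$ is at most that of the model base. In case (a) this uses that $J$ is parallel. By Riccati comparison the Hessian of $r$ is at least that of the model, and so
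\begin{equation}\label{lap}
\Delta r\ge m(r).
\end{equation}

Let $\tau$ be an irreducible unitary representation of $K$. Let $E\to\B$ be the associated bundle, with connection $\nabla$ and curvature $\mathsf F$, and let $\tau_1,\dots,\tau_d$ be the images of the standard basis of the Lie algebra.

If $d=1$, write $\tau_1=\pm i\ell$ with $\ell\ge0$, and put $I_1=\pm J$, with the sign for which $\mathsf F(u,v)=2\langle I_1u,v\rangle\tau_1$. If $d=3$, write $\dim\tau=\ell+1$. A local frame of $\M$ then gives self-dual complex structures $I_1,I_2,I_3$, with $I_1I_2=I_3$, $[\tau_1,\tau_2]=2\tau_3$, and the cyclic permutations of these relations. In both cases, with $\ell^*=\ell+\delta$,
\[
C:=-\sum\tau_\alpha^2=\ell\,\ell^* .
\]
The endomorphism $\I=\sum I_\alpha\otimes\tau_\alpha$ of $T\B\otimes E$ is globally defined, parallel and self-adjoint. The relations above give
\begin{equation}\label{Isq}
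\I^2=C+\delta\,\I ,
\end{equation}
so its eigenvalues belong to $\{\ell^*,-\ell\}$.

Since the $I_\alpha$ are skew-symmetric, $\cR=\nabla^*\I\,\nabla$ has order zero. In an orthonormal frame $e_j$,
\[
\cR=\frac12\sum_{\alpha,j}\tau_\alpha\,\mathsf F(e_j,I_\alpha e_j).
\]
For $d=1$ this equals $-NC$. For $d=3$ we have $\mathsf F(u,v)=\frac14\sum_{\beta,k}\langle R(u,v)e_k,I_\beta e_k\rangle\tau_\beta$. Hence $\cR=-\sum\mathrm{Rm}^+_{\alpha\beta}\tau_\alpha\tau_\beta$, where $\mathrm{Rm}^+\le-4$ is the self-dual block of the curvature operator. Diagonalizing this block, we find that in all cases
\begin{equation}\label{weitz}
\cR\le-NC .
\end{equation}

\subsection{The model kernels}

Let $\bar H_t(r)$ be the heat kernel of $\partial_r^2+m\,\partial_r-Ca^2$ issued from $0$, with respect to the volume of the model base. On the model, the heat kernel of $E$ is $\bar H_t(r)\,\Id$ in the radial gauge. Put $\chi(r)=\exp\int_0^ra$.

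\begin{lemma}\label{lem-mono}
For every $t>0$, the function $\chi^{\ell^*}\bar H_t$ is nonincreasing in $r$.
\end{lemma}

\begin{proof}
By \eqref{am} and $C=\ell\ell^*$,
\[
\chi^{\ell^*}\big(\partial_r^2+m\,\partial_r-Ca^2\big)\chi^{-\ell^*}=\partial_r^2+(m-2\ell^*a)\,\partial_r-N\ell^* .
\]
So $e^{N\ell^*t}\chi^{\ell^*}\bar H_t$ is the transition density from $0$ of a one-dimensional diffusion $R_t$, with respect to its symmetric measure $\sigma$. By symmetry, its value at $r$ is
\[
\lim_{\epsilon\to0}\ \frac{\mathbb P_r(R_t\le\epsilon)}{\sigma([0,\epsilon])}.
\]
This is nonincreasing in $r$, since two copies of $R$ may be run together once they meet.
\end{proof}

\subsection{A weighted Hardy inequality}

\begin{lemma}\label{lem-hardy}
Let $w>0$ be a smooth even function of $r$ such that $\chi^{2\ell^*}w$ is nonincreasing for $r\ge0$. If $v$ is a smooth section of $E$ over a closed ball centered at $o$, vanishing on the boundary, then
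\[
\int w\,|\nabla v|^2\ge\int\Big[Ca^2w+\tfrac12(\Delta r-m)\,w'\Big]|v|^2 .
\]
\end{lemma}

\begin{proof}
The hypothesis reads $w'\le-2\ell^*aw$. If $\ell=0$, the right side is nonpositive by \eqref{lap}. Assume that $\ell>0$, and set
\[
W(r)=\chi(r)^{-2\delta}\int_r^\infty2a\,\chi^{2\delta}w .
\]
The monotonicity of $\chi^{2\ell^*}w$ and the identity $\int_r^\infty2a\chi^{-2\ell}=\chi(r)^{-2\ell}/\ell$ show that $W$ is finite, and that
\begin{equation}\label{W}
0\le\ell\,W\le w,\qquad W'+2\delta aW=-2aw .
\end{equation}

Put
\[
\eta=\nu\otimes v,\qquad \zeta=\nabla v-a\,\I\eta,\qquad \gamma=\mathrm{Re}\,\langle\I\eta,\nabla v\rangle .
\]
We have $\langle\eta,\I\eta\rangle=0$ and $2\,\mathrm{Re}\,\langle\eta,\nabla v\rangle=\partial_r|v|^2$. By \eqref{Isq}, $|\I\eta|^2=C|v|^2$ and $\langle\I\eta,\I^2\eta\rangle=\delta C|v|^2$. Consequently
\begin{align}
|\nabla v|^2&=|\zeta|^2+2a\gamma-Ca^2|v|^2,\label{sq1}\\
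\langle\nabla v,\I\nabla v\rangle&=\langle\zeta,\I\zeta\rangle+Ca\,\partial_r|v|^2+2\delta a\gamma-\delta Ca^2|v|^2 .\label{sq2}
\end{align}
On the other hand, an integration by parts gives
\[
\int W\langle\nabla v,\I\nabla v\rangle=-\int W'\gamma+\int W\langle\cR v,v\rangle .
\]
We substitute \eqref{sq2}, integrate the term $\partial_r|v|^2$ by parts, and use \eqref{W}. The result is
\begin{equation}\label{stokes}
\int2aw\,\gamma=\int W\langle\zeta,\I\zeta\rangle-C\int\big[\mathrm{div}(aW\nu)+\delta a^2W\big]|v|^2-\int W\langle\cR v,v\rangle .
\end{equation}
By \eqref{am} and \eqref{W},
\[
\mathrm{div}(aW\nu)+\delta a^2W=-2a^2w+NW+aW(\Delta r-m).
\]
Multiplying \eqref{sq1} by $w$ and inserting \eqref{stokes}, we obtain the identity
\begin{align*}
\int w|\nabla v|^2={}&\int\langle\zeta,(w+W\I)\zeta\rangle-\int W\langle(\cR+NC)v,v\rangle\\
&+\int\big[Ca^2w-CaW(\Delta r-m)\big]|v|^2 .
\end{align*}
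The first term on the right is nonnegative, because $w+W\I\ge w-\ell W\ge0$. The second is nonnegative by \eqref{weitz}. In the third we use \eqref{lap} together with $CaW\le\ell^*aw\le-w'/2$.
\end{proof}

\subsection{The comparison theorem}

Let $H_t(y,o):E_o\to E_y$ be the heat kernel of the connection Laplacian $\Delta_E=-\nabla^*\nabla$.

\begin{proposition}\label{prop-comp}
For all $s,T>0$ and every unit vector $z\in E_o$,
\[
\int_\B|H_T(y,o)z|^2\,\frac{\bar H_s(r(y))}{\bar H_T(r(y))}\,dy\le\bar H_{s+T}(0),
\]
with equality on the model. In particular $H_t(o,o)\le\bar H_t(0)\,\Id$ for all $t>0$.
\end{proposition}

\begin{proof}
Let $u_0$ be a smooth section with compact support. Let $u$ solve $\partial_tu=\Delta_Eu$ with initial value $u_0$ and Dirichlet condition on a large ball centered at $o$. For $0\le t<T$, put
\[
f=\bar H_{s+t}(r),\qquad g=\bar H_{T-t}(r),\qquad w=fg,\qquad v=u/f .
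\]
Then $\partial_tv=\Delta_Ev+2f^{-1}\nabla_{\nabla f}v+f^{-1}(\Delta f-\partial_tf)\,v$. Integration by parts gives
\[
\frac d{dt}\int w|v|^2=-2\int w|\nabla v|^2+\int\big[f(\Delta g+\partial_tg)+g(\Delta f-\partial_tf)\big]|v|^2 .
\]
By the equation for $\bar H$, the bracket equals $2Ca^2w+(\Delta r-m)w'$. Lemma \ref{lem-mono} allows us to apply Lemma \ref{lem-hardy} to $w$. Hence $\int w|v|^2=\int(g/f)|u|^2$ is nonincreasing in $t$.

As $t\to T$, the measure $g\,dy$ on the ball tends to $\delta_o$. Indeed this is true on the model, and the ratio of the two volume densities is continuous and equals $1$ at $o$. Therefore
\[
|u(T,o)|^2\le\bar H_{s+T}(0)\int\frac{\bar H_T(r)}{\bar H_s(r)}\,|u_0|^2 .
\]
When the radius of the ball tends to infinity, $u(T,o)$ tends to $e^{T\Delta_E}u_0(o)$. The stated inequality follows by duality in $u_0$. On the model it is the semigroup identity. The choice $s=T$ gives the last assertion.
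\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $x\in\M$ lie above $o$. The Fourier coefficients of $p^\M_t(x,\cdot)$ along the fibers are the kernels $H^\tau_t(\cdot,o)$ of the associated bundles. By Plancherel's formula on $K$ and Proposition \ref{prop-comp},
\begin{align*}
p^\M_{2t}(x,x)=\|p^\M_t(x,\cdot)\|_2^2&=\frac1{\mathrm{vol}(K)}\sum_\tau\dim\tau\ \mathrm{tr}\,H_{2t}^\tau(o,o)\\
&\le\frac1{\mathrm{vol}(K)}\sum_\tau(\dim\tau)^2\,\bar H^\tau_{2t}(0)=\bar p_{2t}(0).
\end{align*}
In case (b) the normalized sum is replaced by $\int_\R d\lambda/2\pi$. Since $o$ is arbitrary, the inequality $p^\M_t(x,y)^2\le p^\M_t(x,x)\,p^\M_t(y,y)$ gives the bound.

If equality holds, then $p^\M_t(x,x)=\bar p_t(0)$, and equality holds for every mode. In case (b) this uses continuity in $\lambda$, which follows by dominated convergence since every mode is bounded by the scalar kernel. In particular the scalar kernels satisfy $h_t(o,o)=\bar h_t(0)$.

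By \eqref{lap} and Lemma \ref{lem-mono}, $\bar h_t(r)$ is a supersolution of the heat equation on $\B$, and it dominates $h_t(o,\cdot)$ as in \cite{DGM}. The strong maximum principle forces $(\Delta r-m)\,\partial_r\bar h\equiv0$ up to time $t$. Since $\bar h$ is analytic and nonconstant in $r$, we get $\Delta r=m$. Then the Hessian of $r$ is that of the model. So are the Jacobi fields issued from $o$, and the exponential maps provide the isometry.
\end{proof}

In case (b), Mehler's formula makes the bound explicit:
\[
p^\M_t(x,y)\le\frac1{2\pi}\int_\R\Big(\frac{\lambda}{2\pi\sinh2\lambda t}\Big)^nd\lambda .
\]
For $n=1$ the right side is $1/(32t^2)$.

The proof of Proposition \ref{prop-comp} uses the curvature only through \eqref{lap} and \eqref{weitz}. It therefore applies to nonconstant magnetic fields whose trace against the K\"ahler form is at least that of the model. In case (c), it is enough to assume $\sec\le-4$ and $\mathrm{Rm}^+\le-4$.

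\section{Further developments}\label{sec-further}

\subsection{Lower curvature bounds}

Theorem \ref{thmC} is an upper bound, and we do not prove the corresponding lower bound of Cheeger--Yau type. That would be the natural statement for $\AdS^{4n+3}(\bH)$ with $n\ge2$. Indeed, a complete quaternion-K\"ahler manifold with the scalar curvature of $\bH H^n$ satisfies $\Delta r\le m$ \cite{KLZ}, the reverse of \eqref{lap}. This is why case (c) is stated only in dimension four.

\subsection{Large time}

The two bounds of Theorem \ref{thmB} differ by the factor $e^{-tC_\tau}$, so they match only for bounded time. By \eqref{cosh}, sharp estimates of $H^\tau_t$ for all $t$ and $X$ amount to estimates of the exponential moments of the explicit positive measure $\mu_{t,X}$, which does not depend on $\tau$. We have not carried this out.

\end{document}
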